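# Chern Classes of Stable $U(n)$ Vector Bundles on Elliptic Calabi-Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern classes of stable $U(n)$ vector bundles of fiber degree zero on elliptic Calabi-Yau threefolds are studied, with no assumption on the spectral cover. Over a del Pezzo base, a bound on the net-generation number is derived which is linear in the fiber component of $c_2$, and its leading coefficient is shown to be optimal in many cases. Over the projective plane, in rank at least three and for large fiber component, the Chern classes of stable bundles are determined completely, for all Kähler classes at once. The third Chern class takes every value of the correct parity in an explicit interval, with exactly four exceptions. The extremal bundles are identified, and applications to string compactifications are given.

## 1. Introduction

The spectral cover construction of Friedman, Morgan and Witten [2] is the standard source of stable bundles on an elliptic Calabi-Yau threefold $\pi:X\to B$ with section $\sigma$ and fiber $F$. Andreas and Hernández Ruipérez [1] extended it to $U(n)$ bundles and computed their characteristic classes. They also observed that, by a theorem of Maruyama [3], only finitely many values of $c_3$ occur once the rank, $c_1$ and $c_2$ are fixed.

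Their bundles realize few of these values. For fixed rank, first Chern class and class of the spectral cover, one discrete parameter remains, in which $c_2$ is quadratic and $c_3$ is linear. The aim of this paper is to find all values.

Let $B$ be a del Pezzo surface, write $c_1=c_1(B)$, and omit $\pi^*$ on classes. As in [1], we consider bundles of degree zero on the fibers. A vector bundle $V$ of rank $n$ has *type* $(n,\alpha,\eta,\omega)$ if
$$c_1(V)=\alpha,\qquad c_2(V)=\sigma\eta+\omega F,\qquad \alpha,\eta\in H^2(B,\mathbf Z).$$
Its net-generation number is the index
$$\chi(V)=\tfrac12\big(c_3(V)-\alpha\eta\big)+\alpha c_1. \tag{1.1}$$
For effective $\eta\neq0$, let $m(\eta)$ be the largest multiplicity of a component of a member of $|\eta|$. Stability always means slope stability.

**Theorem A.** *Fix $n,\alpha$, $\eta\ne0$ and an ample class $H$ on $B$. Let $V$ have type $(n,\alpha,\eta,\omega)$ and be semistable for a Kähler class of direction $H$ (see section 2). Assume that $V$ is semistable on the generic fiber, which is automatic when the fiber is small. Then $\eta$ is effective and*
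$$|\chi(V)|\le m(\eta)\,\omega+K, \tag{1.2}$$
*where $K$ depends only on $X,H,n,\alpha,\eta$.*

*The coefficient $m(\eta)$ is optimal if $n\ge3$ and $\eta=\sum e_jD_j$, where the $D_j$ are smooth curves with normal crossings, all $e_j\ge2$, and $e_0=m(\eta)$.*

For $B=\mathbf P^2$, with line class $\ell$, the answer is exact. Let $\kappa(n,a)$ be the least $c_2$ of a bundle on $\mathbf P^2$ of rank $n$ and degree $a+1$ whose Harder-Narasimhan slopes all exceed $a/n$. It can be computed from the Drézet-Le Potier classification; for instance $\kappa(n,0)=n-1$ and $\kappa(n,-1)=0$ (appendix A). Put
$$c^-=-m\big(2\omega-3m+1+a-2\kappa(n,a)\big),\qquad c^+=m\big(2\omega-3m+1-a-2\kappa(n,-a)\big). \tag{1.3}$$

**Theorem B.** *Let $X$ be a very general Weierstrass Calabi-Yau threefold over $\mathbf P^2$, and let $n\ge3$, $m\ge4$, $a\in\mathbf Z$. There is an $\omega_0$ such that the following holds for $\omega\ge\omega_0$. A vector bundle of type $(n,a\ell,m\ell,\omega)$ with third Chern class $c_3$, stable for some Kähler class, exists if and only if*
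$$c_3\equiv am \pmod 2,\qquad c^-\le c_3\le c^+,\qquad c_3\notin\{c^-+2,\ c^-+4,\ c^+-4,\ c^+-2\}. \tag{1.4}$$
*The bundle can then be chosen stable in the limit of small fiber. On every smooth Weierstrass Calabi-Yau threefold over $\mathbf P^2$, for large $\omega$, the conditions (1.4) are necessary and $c^\pm$ are attained.*

For $SU(n)$ bundles the sharp bound reads $|c_3|\le m(2\omega-3m-2n+3)$. The bundles of [1] require $m\ge3n$, occur for a set of $\omega$ of density zero, and have $c_3=O(\sqrt\omega)$. We do not estimate $\omega_0$.

*Relation to Earlier Work*

Later constructions enlarged the supply of Chern classes, by extensions [5,6] and by non-generic spectral line bundles [7]; see also the survey of examples in [8]. Douglas, Reinbacher and Yau [4] conjectured a sufficient condition for existence, and recall the general upper bounds, which are polynomials in $c_2$. Andreas and Curio [6] proved cases of a weak form of this conjecture, in which only $c_2$ is prescribed. We know of no earlier sharp bound for $c_3$, or classification, on these threefolds.

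The model for Theorem B is Hartshorne's bound for rank two reflexive sheaves on $\mathbf P^3$ [9], together with the gaps found by Miró-Roig [10]. There the extremal sheaves are reduced along a plane; here the surface over a line plays that role. Hecke transforms along divisors go back to Maruyama (see [4]), and were used on elliptic fibrations in [11,12]. Section 3.1 adapts the argument behind Friedman's suitable polarizations [11]. The existence part of Theorem B uses Greer's count of rational curves [16].

Section 2 collects the tools. Theorem A is proved in sections 3.1-3.3 and Theorem B in sections 3.4-3.7. Section 4 contains applications. The two appendices treat bundles on $\mathbf P^2$ and sections over lines.

## 2. Review

*The Threefold*

We take $X$ to be a smooth Weierstrass model, so its fibers are integral curves of arithmetic genus one. As usual, $H^2(X,\mathbf Z)=\mathbf Z\sigma\oplus H^2(B,\mathbf Z)$. Put $\Theta=\sigma+c_1$. Then
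$$\Theta\sigma=0,\qquad \Theta^2=\Theta c_1,\qquad \eta=\pi_*c_2(V),\qquad \omega=c_2(V)\Theta .$$
The system $|2\Theta|$ is base point free, and its general member is a smooth double cover of $B$. The dual $V^*$ has type $(n,-\alpha,\eta,\omega)$, and $\chi(V^*)=-\chi(V)$.

For an irreducible curve $D\subset B$, let $X_D=\pi^{-1}(D)$, and let $F_D$ be the fiber over the generic point of $D$. The degree of a sheaf on a fiber is its Euler characteristic. The origin of a fiber is denoted by $p$.

*Kähler Classes and Slopes*

A Kähler class has the form $J=x\Theta+h$, with $x>0$ and $h$ Kähler on $B$, and
$$J^2=\Theta(x^2c_1+2xh)+h^2F .$$
We say that $J$ has *direction* $H$ if $x^2c_1+2xh$ is a multiple of the integral ample class $H$. Then $J^2$ is a positive multiple of $H(\Theta+\tau H)$ for some $\tau>0$. All large $\tau$ occur, and $\tau\to\infty$ is the limit of small fiber. Over $\mathbf P^2$ every Kähler class has direction $\ell$.

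Stability is therefore measured by
$$\deg_\tau E=\deg_0E+\tau H^2f(E),\qquad \deg_0E=c_1(E)\Theta H,\qquad f(E)=c_1(E)F .$$
We will use the following criterion.

**(S)** *Let $V$ be semistable of degree zero on the generic fiber. If every proper saturated subsheaf with $f=0$ has smaller slope than $V$, then $V$ is stable for all large $\tau$.*

Indeed, all other subsheaves have $f\le-1$, and $\deg_0$ is bounded above on subsheaves of $V$.

For a torsion-free sheaf $E$ put
$$\delta(E)=\Big(\frac{c_1(E)^2}{2\operatorname{rk}E}-ch_2(E)\Big)H,$$
so that $\delta(V)=\eta H$. Bogomolov's inequality holds for nef polarizations [13, Theorem 3.2]: if $E$ is semistable with respect to a pair of nef divisors $(N_1,N_2)$ with $N_1N_2\not\equiv0$, then its discriminant has non-negative product with $N_2$. The pairs $(\Theta,H)$ and $(H,H)$ give
$$\delta(E)\ge0\quad\text{if $E$ is semistable for $\deg_0$, or on the generic fiber.}\tag{2.1}$$

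*The Spectral Cover*

Let $E$ be torsion-free of rank $n$, with $c_1(E)\in H^2(B)$, and semistable on the generic fiber. Then $\eta(E)=-\pi_*ch_2(E)$ is effective or zero.

To see this, use the Fourier-Mukai transform $\Phi$ of [1]. The sheaf $\Phi^0(E)$ is torsion-free and generically zero, so it vanishes. Thus $\Phi^1(E)$ is a torsion sheaf, with first Chern class $n\sigma+\eta(E)$ by [1, appendix B]. Since
$$\pi_*\mathcal O(n\sigma)=\mathcal O\oplus K_B^2\oplus\dots\oplus K_B^n,$$
some $\eta(E)-ic_1$ is effective or zero. The claim follows because $c_1$ is effective.

*Hecke Transforms*

Let $E$ be torsion-free. A torsion-free quotient of $E|_{F_D}$, of rank $\rho$ and slope $\nu$, extends to a quotient $R$ of $E$ which is torsion-free on $X_D$. Grothendieck-Riemann-Roch gives $ch_1(R)=\rho D$ and $\pi_*ch_2(R)=\rho\nu D$. The kernel $E'$ of $E\to R$ has the same generic fiber as $E$, and
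$$\delta(E')=\delta(E)-\rho\Big(\frac{f(E)}{\operatorname{rk}E}-\nu\Big)DH. \tag{2.2}$$
If $c_1(E)\in H^2(B)$, then moreover
$$\eta(E')=\eta(E)+\rho\nu D. \tag{2.3}$$

## 3. Chern Classes of $U(n)$ Vector Bundles

### 3.1. Consequences of Stability

Let $V$ have type $(n,\alpha,\eta,\omega)$ and be semistable for $\deg_\tau$, with $\tau>0$. Consider a filtration of $V$ with torsion-free factors $E_1,\dots,E_l$ of ranks $n_i$. Put
$$x_i=\frac{f(E_i)}{n_i},\qquad y_i=\frac{\deg_0E_i}{n_i}-\frac{\alpha H}{n},\qquad S=\sum n_ix_i^2 .$$
The class $\xi_i=c_1(E_i)/n_i-\alpha/n$ satisfies $\xi_i^2H=2x_iy_i-x_i^2c_1H$. Also $\delta(V)=\sum\delta(E_i)-\frac12\sum n_i\xi_i^2H$. Hence
$$\eta H=\sum\delta(E_i)-\sum n_ix_iy_i+\tfrac12(c_1H)S. \tag{3.1}$$

Let $\bar x_j=\sum_{i\le j}n_ix_i$, which is an integer, and $\bar y_j=\sum_{i\le j}n_iy_i$. Both vanish for $j=l$, and semistability says that
$$\bar y_j+\tau H^2\bar x_j\le0 .$$

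*The Filtration for $\deg_0$*

Take the Harder-Narasimhan filtration for $\deg_0$. For $j<l$ we have $\bar y_j>0$, so $\bar x_j\le-1$. Summation by parts gives
$$-\sum n_ix_iy_i=-\sum_{j<l}\bar x_j(y_j-y_{j+1})\ge y_1-y_l\ge y_1 .$$
By (2.1) and (3.1), every subsheaf $U\subset V$ therefore satisfies
$$\frac{\deg_0U}{\operatorname{rk}U}\le\frac{\alpha H}{n}+\eta H. \tag{3.2}$$
This bound is independent of $\omega$ and $\tau$.

*The Filtration for the Generic Fiber*

Now take the Harder-Narasimhan filtration of the generic fiber, so that $x_1>\dots>x_l$. Then
$$-\sum n_ix_iy_i=-\sum_{j<l}\bar y_j(x_j-x_{j+1})\ge\tau H^2\sum_{j<l}\bar x_j(x_j-x_{j+1})=\tau H^2S,$$
and so
$$\eta H\ge\sum\delta(E_i)+\big(\tfrac12c_1H+\tau H^2\big)S,\qquad \delta(E_i)\ge0. \tag{3.3}$$
Suppose the generic fiber is unstable. The $n_ix_i$ are integers and at least two of them are nonzero, so $S\ge1/n$ and $|x_i|<S$ for all $i$. In particular, the generic fiber is semistable as soon as $\tau H^2>n\,\eta H$.

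### 3.2. A Bound on the Index

Write $\nu_D(V)$ for the smallest Harder-Narasimhan slope of $V|_{F_D}$. With $V$ as in section 3.1, we prove the following.

**(I)** *Let $d\ge1$ be an integer. Suppose that all slopes of the generic fiber exceed $-d$, and that $\nu_D(V)\ge-d$ for every $D$. Then $\chi(V)\le d\omega+K$, with $K$ depending only on $X,H,n,\alpha,\eta,d$.*

*An Auxiliary Bundle*

We use the rank two case of the parabolic construction of [2]. Extensions
$$0\to\mathcal O(-\sigma+c_1)\to G\to\mathcal O(\sigma)\to0$$
are classified by $H^0(\mathcal O_B)\oplus H^0(K_B^{-2})$. Take a class $(1,u)$.

On each fiber $F_b$ the extension does not split, so $G|_{F_b}$ is semistable of degree zero. It is also self-dual. Its extension class is a linear form on the two-dimensional space $H^0(\mathcal O(2p))$.

A rank one subsheaf of degree zero of $G|_{F_b}$ maps isomorphically onto some $I_q(p)\subset\mathcal O(p)$. By Serre duality, $I_q(p)$ lifts to $G|_{F_b}$ exactly when the linear form kills the line $H^0(I_q(2p))$. Thus $G|_{F_b}$ always has such a subsheaf, and a given one occurs for at most one value of $u(b)$.

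Serre duality also gives
$$H^1\big(F_b,V\otimes G(d\Theta)\big)^*=\operatorname{Hom}\big(V|_{F_b}(dp),G|_{F_b}\big). \tag{3.4}$$
Over a dense open subset of $B$, all slopes of $V|_{F_b}(dp)$ are positive [14, Theorem 2.3.2], and (3.4) vanishes.

Choose a general point $b$ on each of the finitely many curves in the complement. There the slopes are non-negative. The image of a nonzero map in (3.4) is then a degree zero quotient of the last Harder-Narasimhan factor. So one of the finitely many Jordan-Hölder factors of that sheaf is a rank one subsheaf of $G|_{F_b}$. This happens for only finitely many values of $u(b)$.

Since $K_B^{-2}$ is globally generated, a general $u$ avoids all these values. For such $u$, the sheaf $R^1\pi_*(V\otimes G(d\Theta))$ has finite length, and
$$\chi\big(V\otimes G(d\Theta)\big)\le\chi(E),\qquad E=\pi_*\big(V\otimes G(d\Theta)\big). \tag{3.5}$$

*Bounding the Direct Image*

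The sheaf $E$ is torsion-free of rank $2nd$. By Grothendieck-Riemann-Roch, $c_1(E)$ depends only on $n,\alpha,\eta,d$.

Let $W\subset E$ be the maximal destabilizing subsheaf for $H$. The pullback of $W$ to a general member of $|2\Theta|$ is semistable [14, Lemma 3.2.2]. Hence $\pi^*W$ is semistable for $\deg_0$, with slope $\mu_H(W)$. It maps nontrivially to $V\otimes L_1$ or to $V\otimes L_2$, where
$$L_1=\mathcal O((d-1)\Theta+2c_1),\qquad L_2=\mathcal O((d+1)\Theta-c_1)$$
are the two factors of $G(d\Theta)$. So (3.2) gives
$$\mu_H(W)\le\alpha H/n+\eta H+(d+1)c_1H .$$

As the rank and $c_1(E)$ are fixed, all Harder-Narasimhan slopes of $E$ are bounded. By Bogomolov's inequality and the Hodge index theorem, a factor of rank $r$ and slope $\mu$ has $ch_2\le r\mu^2/(2H^2)$. Thus $\chi(E)$ is bounded above.

By Riemann-Roch, the left side of (3.5) is
$$\chi(V\otimes L_1)+\chi(V\otimes L_2)=2\big(\chi(V)-d\omega\big)+\text{const},$$
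with a constant depending only on the fixed data. This proves (I).

*Proof of (1.2)*

Let $V$ be semistable on the generic fiber. By section 2, $\eta$ is effective. If $V|_{F_D}$ has a torsion-free quotient of degree $-e<0$, then $\eta-eD$ is effective or zero by (2.3), so $e\le m(\eta)$. Hence $\nu_D(V)\ge-m(\eta)$. Now apply (I), with $d=m(\eta)$, to $V$ and to $V^*$.

### 3.3. Optimality of the Bound

Let $n\ge3$ and $\eta=\sum e_jD_j$ be as in Theorem A. Choose an $H$-stable bundle $W$ of rank $n$ on $B$ with $c_1(W)=\alpha+\sum D_j$ [14, chapter 5]. Put
$$Q_j=\mathcal O_{X_{D_j}}(e_j\Theta+k_jH),\qquad k_j\gg0 .$$
As $e_j\ge2$, each $\mathcal Hom(\pi^*W,Q_j)$ is globally generated.

A general map $\varphi:\pi^*W\to\bigoplus Q_j$ is surjective. Indeed, failure has codimension $n>2$ at a point lying on one surface $X_{D_j}$, and codimension $n-1>1$ at a point of a fiber where two of them meet. The $Q_j$ have projective dimension one, so $V=\ker\varphi$ is a vector bundle of type $(n,\alpha,\eta,\omega)$ for some $\omega$.

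The generic fiber of $V$ is trivial. Its saturated subsheaves with $f=0$ are therefore the sheaves $V\cap\pi^*W'$, with $W'\subset W$ saturated. The $W'$ of slope at least $\alpha H/n$ form a bounded family [14, Lemma 1.7.9]. The condition that a component $\varphi_j$ kills a given $W'$ has codimension tending to infinity with $k_j$, uniformly on this family. So for general $\varphi$, no $\varphi_j$ kills any of them.

For such a $W'$, of rank $n'<n$, the stability of $W$ gives
$$\deg(V\cap\pi^*W')\le c_1(W')H-\sum D_jH<\frac{n'}{n}\,\alpha H .$$
By (S), $V$ is stable for large $\tau$.

Raising $k_0$ by one raises $\omega$ by $D_0H$ and lowers $\chi(V)$ by $e_0D_0H$. Thus $\chi(V)=-m(\eta)\omega+\text{const}$ along an infinite sequence, and Theorem A is proved.

The hypothesis on $\eta$ holds for $\mathbf P^2$, $\mathbf P^1\times\mathbf P^1$ and the Hirzebruch surface $F_1$ whenever its coordinates with respect to the generators of the effective cone are at least two.

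### 3.4. The Extremal Bundles over $\mathbf P^2$

From now on $B=\mathbf P^2$ and $H=\ell$. Then $\ell^2=F$, $\Theta\ell^2=1$ and $\Theta^2\ell=3$.

Let $m\ge3$, and let $V$ be stable of type $(n,a\ell,m\ell,\omega)$ for some Kähler class. We do not assume that its generic fiber is semistable. Suppose that
$$-\chi(V)>(m-1)\omega+K, \tag{3.6}$$
where $K$ is the constant of (I) for $U=V^*$ and $d=m-1$. We show that there is an exact sequence
$$0\to V\to\pi^*W\to Q\to0, \tag{3.7}$$
where $W$ is a bundle on $\mathbf P^2$ and $Q$ has rank one on the surface over a line.

*Finding the Line*

Apply (3.3) to $U$, whose factors we again call $E_i$. It gives $\delta(E_i)\le m-\frac32S$ and $S\le\frac23m\le m-1$. So all slopes of the generic fiber exceed $-(m-1)$. By (I) and (3.6), there is a curve $D$ with $\nu_D(U)<-(m-1)$.

The first step of the filtration which maps nontrivially to the last Harder-Narasimhan factor of $U|_{F_D}$ yields a quotient of some $E_i|_{F_D}$. This quotient has some rank $\rho$ and slope $\nu<-(m-1)$. By (2.1) and (2.2),
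$$-\nu\le-x_i+\frac{\delta(E_i)}{\rho\deg D}\le S+\frac{m-\frac32S}{\rho\deg D}.$$

If $\rho\deg D\ge2$, the right side is at most $\frac m2+\frac S4\le\frac23m\le m-1$, which is impossible. Hence $\rho=\deg D=1$. Then $-\nu$ is an integer with $m-1<-\nu\le m-\frac S2$, so $S=0$ and $\nu=-m$.

Thus the generic fiber of $U$ is semistable, and $U$ has a quotient $R$ of rank one and fiber degree $-m$ over a line $D$.

*The Hecke Transform is a Pullback*

The kernel $U'$ of $U\to R$ is reflexive. It has $c_1(U')=-(a+1)\ell$, and $\eta(U')=0$ by (2.3). The sheaves
$$A_0=\pi_*U',\qquad A_1=R^1\pi_*U',\qquad A_0'=\pi_*(U'^*)$$
have the same rank $r$. Since the generic fiber is semistable of degree zero, the maps $\pi^*A_0\to U'$ and $\pi^*A_0'\to U'^*$ are injective. In particular $r\le n$. We have four relations:

- Grothendieck-Riemann-Roch gives $\deg A_0-\deg A_1=3n$.
- Stability of $U$ gives $\deg A_0\le-ar/n$.
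- The quotient $U'^*/V$ has first Chern class $\ell$. So stability of $V$, applied to $V\cap\pi^*A_0'$, gives $\deg A_0'\le ar/n+1$.
- Relative duality gives $A_1^*=A_0'(3)$ outside finitely many points. So $\deg A_1\ge-\deg A_0'-3r$.

Together they give $3n\le3r+1$, so $r=n$. They then give $\deg A_0\ge-a-1$. The inclusion $\pi^*A_0\subset U'$ is therefore an isomorphism in codimension one. Both sheaves are reflexive, so they are equal.

The reflexive sheaf $A_0$ on $\mathbf P^2$ is a bundle. Dualizing $0\to\pi^*A_0\to U\to R\to0$ gives (3.7), with $W=A_0^*$ of degree $a+1$ and $Q=\mathcal Ext^1(R,\mathcal O_X)$.

If $W''$ is a proper torsion-free quotient of $W$, then $V\to\pi^*W''$ is generically onto, and stability gives $\mu(W'')>a/n$. Hence
$$c_2(W)\ge\kappa(n,a). \tag{3.8}$$

### 3.5. Characteristic Classes of the Extremal Bundles

Let $\Gamma\subset X_D$ be a section over a line $D$, and put $t=\Theta\Gamma$. If $\Gamma\subset\sigma$ then $t=0$, and otherwise $t=3+\sigma\Gamma$. So
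$$t=0\quad\text{or}\quad t\ge3. \tag{3.9}$$
This dichotomy is the source of the gaps in (1.4). Define
$$Q(\Gamma,e,k)=\mathcal Hom_{X_D}(I_\Gamma,\mathcal O_{X_D})\otimes\mathcal O(M),\qquad M=(e-1)\Theta+k\ell .$$

The sheaf $Q$ in (3.7) has projective dimension one, so it is Cohen-Macaulay on $X_D$. It is therefore a flat family over $D$ of torsion-free sheaves of rank one and degree $m$. The threefold $X$ is its own compactified relative Jacobian [1,15]. Hence $Q=Q(\Gamma,m,k)$ for some $\Gamma$ and $k$, whether or not $X_D$ is smooth.

The dualizing sheaf of $X_D$ is $\mathcal O(\ell)$. So $\mathcal Ext^1_{X_D}(\mathcal O_\Gamma,\mathcal O_{X_D})=\mathcal O_\Gamma(-3)$, and there is an exact sequence
$$0\to\mathcal O_{X_D}(M)\to Q(\Gamma,e,k)\to\mathcal O_\Gamma\big((e-1)t+k-3\big)\to0 .$$
Using $\chi(\mathcal O_{X_D})=3$, we obtain for $Q=Q(\Gamma,e,k)$
$$ch_2(Q)\ell=e,\qquad ch_2(Q)\Theta=k+t+3e-\tfrac72,$$
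$$\chi(Q)=ek+(e-1)t+1+\tfrac12(e-1)(3e-4). \tag{3.10}$$
Since $\chi(\pi^*W)=3\deg W$, a bundle $V$ as in (3.7) has
$$\omega=c_2(W)+k+t+3m-a-4,$$
$$c_3(V)=-2mk-2(m-1)t-3m^2+(a+7)m. \tag{3.11}$$
Eliminating $k$ gives
$$c_3(V)=c^-+2m\big(c_2(W)-\kappa(n,a)\big)+2t. \tag{3.12}$$

*Necessity of (1.4)*

The parity condition follows from (1.1). We have $c^-=-2m\omega+\text{const}$. So for large $\omega$, any stable $V$ with $c_3(V)\le c^-+4$ satisfies (3.6). Then (3.8), (3.9) and (3.12) force $c_3(V)=c^-$, because $m\ge3$. Passing to $V^*$ gives the conditions at $c^+$.

### 3.6. Existence for Large $|c_3|$

Let $n\ge3$ and $m\ge2$, and fix a section $\Gamma$ over a line $D$. Let $\mathcal W(n,a)$ be the set of bundles on $\mathbf P^2$ of rank $n$ and degree $a+1$ whose slopes all exceed $a/n$. We prove the following.

**(E)** *There is a $k_0$ with this property. For all $k\ge k_0$ and $c\ge\kappa(n,a)$, there is a sequence (3.7) with $Q=Q(\Gamma,m,k)$, $W\in\mathcal W(n,a)$ and $c_2(W)=c$, in which $V$ is a vector bundle that is stable for large $\tau$.*

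By appendix A there is a $W\in\mathcal W(n,a)$ with $c_2(W)=c$. After a general projective transformation, $D$ is a general line for $W$. Then $W|_D$ belongs to a finite list of bundles which does not depend on $c$. This is what makes $k_0$ independent of $c$.

We have $\pi_*Q=P(k)$ for a fixed bundle $P$ of rank $m$ on $D$, and
$$\operatorname{Hom}(\pi^*W,Q)=\operatorname{Hom}(W|_D,P(k)).$$
For large $k$, a general element $\varphi$ has two properties.

*(i) It is surjective as a map $\pi^*W\to Q$.* A torsion-free sheaf of rank one and degree at least two on a fiber is globally generated, with no $H^1$. So $\mathcal Hom(\pi^*W,Q)$ is globally generated for large $k$. The sheaf $Q$ is invertible off $\Gamma$ and needs at most two generators along $\Gamma$. Failure of surjectivity thus has codimension $n>2$ at points off $\Gamma$, and at least $n-1>1$ at points of $\Gamma$.

*(ii) For any fixed integer $j$, it is injective on $H^0(W|_D(-j))$.* A nonzero section $v$ has a nonzero component in some summand $\mathcal O(d_i)$ of $W|_D$. The condition $\varphi(v)=0$ then has codimension at least $h^0(P(k-d_i))$, which tends to infinity with $k$. On the other hand, $v$ moves in a space of bounded dimension.

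By (i), $V=\ker\varphi$ is a vector bundle with trivial generic fiber. Take $j=\lceil a/n\rceil$ in (ii). Let $W'\subset W$ be saturated, of rank $0<n'<n$. Then $W'$ is a bundle and $W'|_D\to W|_D$ is injective. There are two cases.

- If $\varphi$ kills $\pi^*W'$, then by (ii) all summands of $W'|_D$ have degree at most $j-1<a/n$. So $\mu(W')<a/n$.
- Otherwise $\deg(V\cap\pi^*W')=\deg W'-1$. This is less than $an'/n$, because $\mu(W/W')>a/n$.

Now (S) proves (E).

*The Values Obtained*

Taking $\Gamma\subset\sigma$ and $c=\kappa(n,a)$ gives $c_3=c^-$ for large $\omega$, on every smooth $X$.

Now let $X$ be very general. By appendix B there are sections with $t=3,4,\dots,m+2$. Fix one for each $t$, and a common $k_0$. These values of $t$ cover all residues modulo $m$. So by (3.11) there is a constant $K_1$, independent of $\omega$, such that every $c_3\le-K_1$ of the correct parity is given by one of these $t$ and some $k\ge k_0$.

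Given $\omega$, define the integer $c=c_2(W)$ by the first equation of (3.11). If $c_3\ge c^-+6$, then (3.12) and $t\le m+2$ imply $c\ge\kappa(n,a)$, so (E) applies.

All values of the correct parity with $c^-+6\le c_3\le-K_1$ therefore occur. By duality, after enlarging $K_1$, so do $c^+$ and all those with $K_1\le c_3\le c^+-6$.

### 3.7. Existence for Small $|c_3|$

Only finitely many values of $c_3$ remain. It suffices to show that, for $m\ge4$, each integer is the index of a stable bundle of type $(n,a\ell,m\ell,\omega)$ for all large $\omega$. We combine two Hecke transforms of opposite sign.

Choose a section $\Gamma$ over a line $D_2$ with $3\le t\le m$. Choose a line $D_1$ meeting $D_2$ at a point $b$ such that $F_b$ is smooth and $\Gamma$ meets it at a point $q\ne p$. Put
$$Q_1=Q(\sigma\cap X_{D_1},2,k_1),\qquad Q_2=Q(\Gamma,m-2,k_2).$$

Apply (E) with $Q_1$ and a bundle $W^*\in\mathcal W(n,-a-1)$, moved so that both lines are general for it. Let $V_1$ be the dual of the resulting kernel. It is stable for large $\tau$, has $c_1(V_1)=(a+1)\ell$, and
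$$\pi^*W\subset V_1\subset\pi^*W(\ell),$$
where both inclusions are isomorphisms off $X_{D_1}$. We will take $V$ to be the kernel of a general map $\psi:V_1\to Q_2$.

*Surjectivity*

We have $Q_1|_{F_b}=\mathcal O(2p)$, and the kernel of a surjection $\mathcal O^n\to\mathcal O(2p)$ is $\mathcal O^{n-2}\oplus\mathcal O(-2p)$. Hence $V_1|_{F_b}$ has a subbundle $\mathcal O(2p)$, and the quotient $\bar V$ is an extension of $\mathcal O(-2p)$ by $\mathcal O^{n-2}$.

The line bundle $Q_2|_{F_b}=\mathcal O(q+(m-3)p)$ has degree at least two and differs from $\mathcal O(2p)$. Therefore $H^1(\mathcal Hom(V_1,Q_2)|_{F_b})=0$. Also $\mathcal Hom(\bar V,Q_2|_{F_b})$ is globally generated. As $\operatorname{rk}\bar V\ge2$, a general map $V_1|_{F_b}\to Q_2|_{F_b}$ is surjective.

On the other fibers over $D_2$ the bundle $V_1$ is trivial. So $\pi_*\mathcal Hom(V_1,Q_2)$ is a bundle on $D_2$ which commutes with base change. It contains $W^*\otimes\pi_*Q_2(-1)$ as a subsheaf of full rank. It is thus globally generated once $k_2$ exceeds a bound which is independent of $k_1$ and $c_2(W)$.

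A general $\psi$ is then surjective along $F_b$, and elsewhere by the count in (i). Moreover, $\psi$ may be taken injective on $H^0(W|_{D_2}(-j))$ for $j=\lceil a/n\rceil-1$. Indeed, this condition is open, and by (ii) it holds for a general section of the subsheaf just mentioned.

*Stability*

The kernel $V$ is a vector bundle with $c_1(V)=a\ell$, $\eta=m\ell$ and trivial generic fiber. Let $U\subset V$ be saturated with $f(U)=0$ and rank $0<n'<n$. Let $U_1$ be its saturation in $V_1$.

- If $\psi(U_1)\neq0$, the stability of $V_1$ gives $\deg U\le\deg U_1-1<(a+1)n'/n-1<an'/n$.
- Otherwise write $U_1\cap\pi^*W=\pi^*W'$. Then $\psi$ kills $W'$, so $\mu(W')\le j-1<a/n-1$. Hence $\deg U\le\deg W'+1<an'/n$.

By (S), $V$ is stable for large $\tau$.

*The Values Obtained*

By (3.10),
$$\chi(V)=3a+\chi(Q_1)-\chi(Q_2)=2k_1-(m-2)k_2-(m-3)t+\text{const},$$
where the constant depends only on $a$ and $m$. The values $3\le t\le m$ cover all residues modulo $m-2$. So any prescribed index is obtained by taking $k_1$ large and then solving for $t$ and $k_2$; the resulting $k_2$ is also large.

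With $k_1,k_2,t$ fixed, we have $\omega=c_2(W)+\text{const}$, and $c_2(W)$ runs through all large integers. This completes the proof of Theorem B.

## 4. Application to String Theory

### 4.1. The Donaldson-Uhlenbeck-Yau Equation

For our bundles $\deg_\tau V=\alpha H$, independently of $\tau$. Hence the bundles of section 3.3 have slope zero, and solve the Donaldson-Uhlenbeck-Yau equation for large $\tau$, whenever $\alpha H=0$. Any such $\alpha$ is allowed, whereas the solutions of [1] have $\alpha\in\frac n2H^2(B,\mathbf Z)$.

Over $\mathbf P^2$ the slope vanishes only for $a=0$. For $a\neq0$, Theorem B lists the charges of type $(n,a\ell,m\ell,\omega)$ with large $\omega$ that are carried by $D$-branes given by stable bundles at large volume.

### 4.2. The Anomaly Constraint and the Net-Generation Number

Over $\mathbf P^2$ we have $c_2(X)=36\sigma\ell+102F$. So the five-brane class of an $SU(n)$ bundle is effective when $m\le36$ and $\omega\le102$. Since we have not estimated $\omega_0$, Theorem B makes no claim in this range. The extremal construction, however, is explicit there.

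Take $a=0$, $m\ge n$ and the bundle $W$ of appendix A, for which $c_2(W)=n-1$ and $W|_D=\mathcal O(1)\oplus\mathcal O^{n-1}$. Take $\Gamma\subset\sigma$, so that $Q=\mathcal O_{X_D}(m\Theta+(k-3)\ell)$.

For $k\ge4$ the bundle $W^*\otimes\pi_*Q$ is globally generated. A general $\varphi$ is then surjective onto $Q$ and injective on $W|_D$, which is all that the proof of (E) needs. By (3.11), the value
$$|c_3|=m(2\omega-3m-2n+3)$$
is attained for all $\omega\ge3m+n-1$. For example, $n=4$, $m=33$, $\omega=102$ gives a stable $SU(4)$ bundle with $1650$ net generations and effective five-brane class $3\sigma\ell$.

### 4.3. The Conjecture of Douglas, Reinbacher and Yau

For $c_1(V)=0$, the conjecture of [4] predicts a stable reflexive sheaf whenever
$$\frac{c_2}{n}-\frac{c_2(X)}{24}=\tilde H^2$$
for an ample class $\tilde H$, and $|c_3|$ is less than a fixed constant times $n\tilde H^3$.

Write $\tilde H=x\Theta+y\ell$. Intersecting with $\ell$ and $\Theta$ gives
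$$m>\tfrac32n,\qquad 3x^2+2xy<m/n,\qquad (3x+y)^2<\omega/n .$$
It follows that
$$\tilde H^3=x(3x+y)^2+y(3x^2+2xy)\le2\,\frac mn\sqrt{\frac\omega n}.$$
For fixed $n\ge3$ and $m$, and large $\omega$, all these classes with $c_3$ even satisfy (1.4). So on the very general $X$ over $\mathbf P^2$ the conjecture holds for them, including its statement about $c_3$, and with vector bundles.

## Appendix A. Notes on Bundles over $\mathbf P^2$

Let $W\in\mathcal W(n,a)$ with $n\ge2$. Its slopes lie between $a/n$ and $a/n+1$. Applying the Grauert-Mülich theorem [14, section 3.1] to its Harder-Narasimhan factors shows that only finitely many splitting types occur on a general line.

Bogomolov's inequality for the same factors bounds $c_2(W)$ from below. The set $\mathcal W(n,a)$ contains all stable bundles of rank $n$ and degree $a+1$, so it is not empty. Hence $\kappa(n,a)$ is well defined.

Replacing $W$ by the sum of its factors, and then by the double dual, does not increase $c_2$. So $\kappa(n,a)$ is the least $c_2$ of a direct sum of semistable sheaves with slopes above $a/n$, of total rank $n$ and degree $a+1$. Finitely many ranks and degrees are involved, and the minimum for each summand is given by [17].

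*All Larger Values Occur*

The kernel $W_x$ of a surjection $W\to\mathcal O_x$ onto a point has the same slopes as $W$, and $c_2(W_x)=c_2(W)+1$. The slopes differ by less than three, so $\operatorname{Ext}^2(W_x,W_x)=0$ and $H^2(\mathcal End\,W_x)=0$. Thus every local deformation of $W_x$ at $x$ extends to a global one.

In rank at least two, the local singularity $\mathfrak m_x\oplus\mathcal O^{n-1}$ deforms to a free module [18]. The condition on the slopes is open. Hence every $c\ge\kappa(n,a)$ is the second Chern class of a member of $\mathcal W(n,a)$.

*Two Values*

For $a=-1$, the condition on $W$ is semistability of degree zero. So $\kappa(n,-1)=0$.

For $a=0$, we have $H^0(W^*)=H^2(W^*)=0$, so $\chi(W^*)=n-1-c_2(W)\le0$. Equality holds for the universal extension
$$0\to\mathcal O^{n-1}\to W\to I_Z(1)\to0,$$
where $Z$ consists of $n-1$ distinct points. This $W$ is locally free, and $\operatorname{Hom}(W,\mathcal O)=0$.

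It remains to check that $W\in\mathcal W(n,0)$. A torsion-free quotient of $W$ either is generically generated by the image of $\mathcal O^{n-1}$, or is an extension of $I_Z(1)$ by that image. In the first case it could have degree zero only if its double dual were trivial, which is excluded. So its degree is positive in both cases, and $\kappa(n,0)=n-1$.

## Appendix B. Sections over Lines

A smooth rational curve in the class $\sigma\ell+tF$ is a section $\Gamma$ over a line, with $\Theta\Gamma=t$. Greer [16] proved that the number $r(t)$ of such curves on a very general $X$ is finite for $t\ge1$, with generating series
$$\sum_{t\ge1}r(t)q^t=\frac{31E_4^4+113E_4E_6^2}{48}-\big(47253-93582\,\theta_1+46008\,\theta_1^2+324\,\theta_2\big).$$
Here $E_k$ are the normalized Eisenstein series, and
$$\theta_1=\sum_{i\in\mathbf Z}q^{i^2},\qquad \theta_2=\sum_{i,j\in\mathbf Z}q^{i^2+ij+j^2}.$$
Both terms begin with $3-1188q+184032q^2$, in agreement with (3.9). We need $r(t)>0$ for all $t\ge3$.

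The first term is a modular form of weight $16$. It equals $3E_{16}-\gamma E_4\Delta$, where $\gamma=1188+48960/3617<1202$ and $E_4\Delta$ is the normalized cusp eigenform.

The $t$-th coefficient of $3E_{16}$ exceeds $13t^{15}$. By Deligne's bound [19], that of $E_4\Delta$ is at most $2t^8$ in absolute value. The $t$-th coefficients of $\theta_1^2$ and $\theta_2$ are at most $4t$ and $6t$. Therefore
$$r(t)\ge13t^{15}-2404\,t^8-2\cdot10^5\,t>0\qquad\text{for }t\ge3 .$$
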